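\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{leme}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\begin{center}
{\Large BGG reciprocity for algebraic supergroups\\[2mm]
by restriction to the even part}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

{\small{\bf Abstract:} We give a short proof of the reciprocity law of Gruson and Serganova, which expresses the indecomposable projective modules of an algebraic supergroup through Euler characteristics of line bundles on a flag supervariety. The proof rests on Frobenius reciprocity for the even subgroup and on the symmetry of the odd Weyl denominator. It uses no Lie superalgebra cohomology and no infinite series.}

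{\small{\bf Key words:} Algebraic supergroup, Projective cover, Euler characteristic, BGG reciprocity.}

\section*{Introduction}

The reciprocity laws of Brauer \cite{Br}, Humphreys \cite{H} and Bernstein, Gel'fand and Gel'fand \cite{BGG} say that two matrices are transposes of each other: one decomposes projective modules into standard ones, the other decomposes standard modules into simple ones. Zou \cite{Z} proved such a law for finite-dimensional modules over Lie superalgebras of type I. Gruson and Serganova \cite[Theorem 1]{GS} extended it to a large class of supergroups $G$ with reductive even part $G_0$, and to every Borel subgroup $B$. Their standard objects are virtual modules, namely the Euler characteristics $\E(\mu)$ of line bundles on $G/B$. Their theorem says that the class of the projective cover $P_\lambda$ of a simple module $L_\lambda$ is a linear combination of the $\E(\mu)$, the coefficient of $\E(\mu)$ being the multiplicity of $L_\lambda$ in $\E(\mu)$.

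The proof in \cite{GS} is homological. Following Bott \cite{Bott}, one uses injective resolutions to express multiplicities in sheaf cohomology by Ext groups over $B$, and then by the cohomology of the nilradical $\mathfrak n$ with coefficients in $P_\lambda^*$. One passes from $P_\lambda^*$ to $P_\lambda$ by duality. Finally one takes the Euler characteristic of the unbounded cochain complex of $\mathfrak n$, in a ring of formal series where the odd Weyl denominator $D_1$ is invertible. Grantcharov and Serganova \cite{GrS} adapted this argument to $\mathfrak q(n)$ and $\mathfrak{sq}(n)$, and a recent account of its first step is in \cite[Section 3]{GN}. For basic classical Lie superalgebras, Coulembier \cite{C} developed an algebraic version of the theory, based on Zuckerman functors and $\mathfrak n$-cohomology, and obtained actual filtrations of $P_\lambda$ for sufficiently generic $\lambda$. Restriction to the even part and induction from it already appear there, as tools for studying cohomology. For $GL(m,n)$, Sergeev \cite{Se} expressed the pairing between projective and arbitrary modules in terms of characters.

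Here we prove the theorem of Gruson and Serganova in its full generality (Theorem \ref{BGG}) by comparing the $G_0$-multiplicities of the two sides. Coinduction from $G_0$ to $G$ multiplies characters by $D_1^2$. The first factor $D_1$ is a self-adjoint operator on Weyl numerators, and the second one turns Weyl numerators into the numerators of the $\E(\mu)$. This decomposes every coinduced module into Euler characteristics (Proposition \ref{coind}). Frobenius reciprocity then gives the theorem in one line, by a double count in the spirit of Brauer and Humphreys. The argument involves no resolutions, Ext groups, duals of projective modules or formal series. The only property of $P_\lambda$ it uses is that $\Hom_G(P_\lambda,\cdot)$ counts the multiplicity of $L_\lambda$.

Section 1 fixes notation and recalls standard facts. Section 2 contains the proof. It begins with the character formula for $\E(\mu)$, which is also the starting point of \cite{GS}, and with a finiteness property (Lemma \ref{euler}). Both come from an observation of Penkov \cite{P}, and for the classical supergroups they are contained in \cite[Proposition 1 and Lemma 3]{GS1}; we repeat the short argument for completeness. We do not recover the formula of \cite{GS} for the individual cohomology groups, which the theorem does not need. Nor do we discuss the second part of \cite{GS}, where the coefficients are evaluated for orthosymplectic supergroups.

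\section{Notations and standard facts}

We work over $\mathbb C$, in the setting of \cite{GS}. Thus $G$ is a connected algebraic supergroup, its even part $G_0$ is reductive, and $\g=\g_0\oplus\g_1$ is its Lie superalgebra. Fix a maximal torus of $G_0$, with Lie algebra $\mathfrak h_0$, character lattice $\Lambda$ and Weyl group $W$, and let $\mathfrak h$ be the centralizer of $\mathfrak h_0$ in $\g$. The hypotheses are
\begin{itemize}
\item $\mathfrak h=\mathfrak h_0$;
\item the $\g_0$-module $\g_1$ is self-dual.
\end{itemize}
Choose any system of positive roots $\Delta^+=\Delta_0^+\cup\Delta_1^+$, and let $B$ be the corresponding Borel subgroup, with Lie superalgebra $\mathfrak b$. List the positive odd roots, with multiplicities, as $\alpha_1,\dots,\alpha_N$. By the hypotheses, the weights of $\g_1$ are exactly $\pm\alpha_1,\dots,\pm\alpha_N$. Put
$$\rho_0=\frac12\sum_{\beta\in\Delta_0^+}\beta,\qquad
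\rho_1=\frac12\sum_{i=1}^N\alpha_i,\qquad \rho=\rho_0-\rho_1.$$

\subsection{Weyl numerators}
Let $\mathcal R$ be the group ring of $\frac12\Lambda$ over $\mathbb Z$, with basis $e^x$. It is an integral domain, and we give it the symmetric bilinear form $(e^x,e^y)=\delta_{xy}/|W|$. Let $\Lambda^+$ be the set of $x\in\frac12\Lambda$ such that $\langle x,\check\beta\rangle>0$ for all $\beta\in\Delta_0^+$. (Half-integral values are allowed, as in the description of $\Lambda^+$ for $SOSP(2m+1,2n)$ in \cite[Section 3]{GS}.) Put
$$A_x=\sum_{w\in W}\sgn(w)e^{wx}.$$
An element of $\frac12\Lambda$ either is fixed by a reflection or has a free $W$-orbit meeting $\Lambda^+$ once. Hence the $A_x$ with $x\in\Lambda^+$ form an orthonormal basis of the anti-invariant part of $\mathcal R$.

The even and odd Weyl denominators are
$$D_0=\prod_{\beta\in\Delta_0^+}(e^{\beta/2}-e^{-\beta/2}),\qquad
D_1=\prod_{i=1}^N(e^{\alpha_i/2}+e^{-\alpha_i/2})=\sum_{s\in S}e^s,$$
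where $S$ is the multiset of the $2^N$ elements $\frac12(\pm\alpha_1\pm\dots\pm\alpha_N)$ of $\Lambda-\rho_1$. The group $W$ permutes the pairs $\{\pm\alpha_i\}$, preserving multiplicities, so $D_1$ is $W$-invariant. Since $S=-S$, we also have
\begin{equation}\label{adj}
(D_1f,f')=(f,D_1f')\qquad\text{for all } f,f'\in\mathcal R.
\end{equation}

\subsection{Modules}
All modules are finite-dimensional. We use the following basic facts, for which see \cite{Sqr}. A $G$-module is the same as a $\g$-module on which the action of $\g_0$ integrates to $G_0$. Up to change of parity, a simple $G$-module $L_\lambda$ is determined by its highest weight $\lambda$, and its highest weight space is a line; the weights $\lambda$ which occur are called \emph{dominant}. Each $L_\lambda$ has a projective cover $P_\lambda$.

We disregard parity: $\Hom$ includes both even and odd maps, and dimensions and characters $\Ch M\in\mathcal R$ are counted without signs. Accordingly, $\K$ denotes the Grothendieck group of $G$-modules in which each module is identified with its parity shift. (In \cite{GS} the same group is obtained by selecting one parity for each simple module.) The classes $[L_\lambda]$ form a basis of $\K$, and $\Ch:\K\to\mathcal R$ is injective because their highest weights are distinct. For any $G$-module $M$,
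\begin{equation}\label{hom}
\dim\Hom_G(P_\lambda,M)=[M:L_\lambda],
\end{equation}
since both sides are additive in exact sequences and agree on simple modules.

Let $V_\nu$ be the simple $G_0$-module of highest weight $\nu$. For $M\in\K$, write $[M:V_\nu]_0$ for the multiplicity of $V_\nu$ in the restriction of $M$ to $G_0$. These numbers determine $\Ch M$, and hence $M$. Weyl's formula $D_0\Ch V_\nu=A_{\nu+\rho_0}$ gives
\begin{equation}\label{weyl}
[M:V_\nu]_0=(D_0\Ch M,\,A_{\nu+\rho_0}).
\end{equation}

For a $G_0$-module $V$, consider the coinduced module
$$I(V)=\Hom_{U(\g_0)}(U(\g),V).$$
By the Poincar\'e--Birkhoff--Witt theorem it is isomorphic to $\ext(\g_1)^*\otimes V$ over $\g_0$. So it is a $G$-module, and
\begin{equation}\label{pbw}
\Ch I(V)=\Ch V\prod_{i=1}^N(1+e^{\alpha_i})(1+e^{-\alpha_i})=D_1^2\Ch V.
\end{equation}
Frobenius reciprocity reads $\Hom_{G_0}(M,V)=\Hom_G(M,I(V))$. Take $M=P_\lambda$ and $V=V_\nu$. As $G_0$-modules are semisimple, (\ref{hom}) yields
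\begin{equation}\label{frob}
[P_\lambda:V_\nu]_0=[I(V_\nu):L_\lambda].
\end{equation}

\subsection{Flag varieties}
For $\mu\in\Lambda$, let $C_\mu$ be the one-dimensional module of weight $\mu$ over $B$, or over its even part $B_0$. Two geometric facts will be needed.

First, $G/B$ is a smooth superscheme with underlying variety $G_0/B_0$. If $\mathcal J$ is the ideal sheaf generated by the odd functions, then $\mathcal J^k/\mathcal J^{k+1}$ is the vector bundle $G_0\times_{B_0}\ext^k(\g_1/\mathfrak b_1)^*$. See \cite{P}, and \cite[Section 4]{MT} for arbitrary quotients.

Second, the classical Borel--Weil--Bott theorem \cite{Bott}, \cite[II.5.5]{J} states that, for $\eta\in\Lambda$, the module $H^i(G_0/B_0,G_0\times_{B_0}C_\eta^*)^*$ is $V_\nu$ if $w(\eta+\rho_0)=\nu+\rho_0\in\Lambda^+$ for some $w\in W$ of length $i$, and is zero otherwise. In particular, the alternating sum of the characters of these modules is $A_{\eta+\rho_0}/D_0$.

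\section{Coinduction and BGG reciprocity}

For $\mu\in\Lambda$, let $\mathcal L_\mu$ be the sheaf of sections of $G\times_BC_\mu^*$. The \emph{Euler characteristic} $\E(\mu)\in\K$ and the integers $b(\mu,\lambda)$ are defined by
$$\E(\mu)=\sum_i(-1)^i[H^i(G/B,\mathcal L_\mu)^*]=\sum_\lambda b(\mu,\lambda)[L_\lambda].$$

\begin{leme}[\cite{P}, \cite{GS1}]\label{euler}
{\rm (a)} For every $\mu\in\Lambda$,
\begin{equation}\label{char}
D_0\Ch\E(\mu)=D_1A_{\mu+\rho}.
\end{equation}

{\rm (b)} For a fixed dominant $\lambda$, only finitely many $b(\mu,\lambda)$ are non-zero.
\end{leme}

\begin{proof}
The subsheaves $\mathcal J^k\mathcal L_\mu$ form a finite $G_0$-equivariant filtration of $\mathcal L_\mu$, with associated graded sheaf
$$G_0\times_{B_0}\big(C_\mu\otimes\ext(\g_1/\mathfrak b_1)\big)^*.$$
The weights of $\ext(\g_1/\mathfrak b_1)$ are the $s-\rho_1$ with $s\in S$. Since $B_0$ is connected and solvable, we can refine the filtration so that its quotients are the line bundles $G_0\times_{B_0}C_\eta^*$ with $\eta+\rho_0=\mu+\rho+s$, one for each $s\in S$. Now apply the long exact sequences of cohomology and the Borel--Weil--Bott theorem. They give
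$$D_0\Ch\E(\mu)=\sum_{s\in S}A_{\mu+\rho+s}
=\sum_{w\in W}\sgn(w)\,w(D_1e^{\mu+\rho})=D_1A_{\mu+\rho},$$
which is (a). They also show that $V_\lambda$ can occur in some $H^i(G/B,\mathcal L_\mu)^*$ only if $\mu+\rho$ lies in the finite set $W(\lambda+\rho_0)-S$. This proves (b), because the highest vector of $L_\lambda$ generates a copy of $V_\lambda$ over $G_0$.
\end{proof}

In the sums below, $\mu$ runs over the elements of $\Lambda$ with $\mu+\rho\in\Lambda^+$.

\begin{prop}\label{coind}
For every simple $G_0$-module $V_\nu$, there is a finite expansion
$$[I(V_\nu)]=\sum_{\mu+\rho\in\Lambda^+}[\E(\mu):V_\nu]_0\;\E(\mu).$$
\end{prop}

\begin{proof}
The element $D_1A_{\nu+\rho_0}$ of $\mathcal R$ is anti-invariant and its exponents lie in $\Lambda+\rho$. It is therefore a finite combination of the orthonormal elements $A_{\mu+\rho}$. By (\ref{adj}), (\ref{char}) and (\ref{weyl}), the coefficients are
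$$(A_{\mu+\rho},\,D_1A_{\nu+\rho_0})=(D_1A_{\mu+\rho},\,A_{\nu+\rho_0})=[\E(\mu):V_\nu]_0.$$
Multiplying this expansion by $D_1$, we get
$$D_1^2A_{\nu+\rho_0}=\sum_{\mu+\rho\in\Lambda^+}[\E(\mu):V_\nu]_0\;D_1A_{\mu+\rho}.$$
The left side is $D_0\Ch I(V_\nu)$ by (\ref{pbw}), and $D_1A_{\mu+\rho}=D_0\Ch\E(\mu)$. It remains to cancel $D_0$ and to use the injectivity of $\Ch$.
\end{proof}

\begin{theo}[Gruson--Serganova]\label{BGG}
For every dominant weight $\lambda$, there is a unique finite expansion
$$[P_\lambda]=\sum_{\mu+\rho\in\Lambda^+}a(\lambda,\mu)\,\E(\mu)$$
in $\K$, and its coefficients are $a(\lambda,\mu)=b(\mu,\lambda)$.
\end{theo}

\begin{proof}
By Lemma \ref{euler}(b), the sum $Q=\sum_{\mu+\rho\in\Lambda^+}b(\mu,\lambda)\E(\mu)$ is finite, so it is an element of $\K$. For every $V_\nu$, formula (\ref{frob}) and Proposition \ref{coind} give
$$[P_\lambda:V_\nu]_0=[I(V_\nu):L_\lambda]
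=\sum_{\mu+\rho\in\Lambda^+}[\E(\mu):V_\nu]_0\;b(\mu,\lambda)=[Q:V_\nu]_0.$$
Hence $[P_\lambda]=Q$. The expansion is unique by (\ref{char}), since the elements $D_1A_x$ with $x\in\Lambda^+$ are linearly independent.
\end{proof}

\begin{ex}
Let $G=SOSP(3,2)$, with simple roots $\varepsilon-\delta$ and $\delta$, and write $(a|b)$ for $a\varepsilon+b\delta$. Then $\rho_0=(\frac12|1)$, $\rho=(-\frac12|\frac12)$ and
$$D_1=(e^{\varepsilon}+e^{-\varepsilon}+e^{\delta}+e^{-\delta})(e^{\delta/2}+e^{-\delta/2}).$$
Since $A_{(a|b)}$ is an odd function of $a$ and of $b$, we find
\begin{align*}
D_1A_{(\frac12|\frac12)}&=A_{(\frac32|1)}+A_{(\frac12|2)}-A_{(\frac12|1)},\\
D_1A_{(\frac12|1)}&=A_{(\frac32|\frac12)}+A_{(\frac12|\frac52)}+A_{(\frac32|\frac32)}-A_{(\frac12|\frac12)}.
\end{align*}
The first line says that $\E(\varepsilon)=[L_\varepsilon]-[L_0]$, where $L_\varepsilon$ is the standard module. The second gives
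$$[I(V_0)]=\E(2\varepsilon)+\E(\varepsilon+2\delta)+\E(2\varepsilon+\delta)-\E(\varepsilon).$$
The two minus signs are the same matrix entry of the self-adjoint operator $D_1$. By Theorem \ref{BGG}, $\E(\varepsilon)$ has coefficient $1$ in $[P_\varepsilon]$, coefficient $-1$ in $[P_0]$, and coefficient $0$ in every other $[P_\lambda]$.
\end{ex}

\begin{rem}
The hypothesis $\mathfrak h=\mathfrak h_0$ only affects constants. Suppose that $\g_1$ is self-dual and $\dim\mathfrak h_1=r$. Take for $C_\mu$ the simple $B$-module of weight $\mu$, which is unique up to parity, and put $d_\mu=\dim C_\mu$ and $e_\lambda=\dim\operatorname{End}_G(L_\lambda)$. The right sides of (\ref{pbw}), (\ref{frob}) and (\ref{char}) acquire the factors $2^r$, $e_\lambda$ and $d_\mu$ respectively. The coefficient of $\E(\mu)$ in Proposition \ref{coind} is then multiplied by $2^rd_\mu^{-2}$, and the same proof gives the expansion of Theorem \ref{BGG} in $\mathbb Q\otimes\K$, with
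$$a(\lambda,\mu)=2^r\,e_\lambda\,d_\mu^{-2}\;b(\mu,\lambda).$$
For $\mathfrak q(n)$ and $\mathfrak{sq}(n)$ the reciprocity law is due to Grantcharov and Serganova \cite[Section 3.3]{GrS}.
\end{rem}

\end{document}
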